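\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}_{-}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lhom}{\mathcal{H}om}

\title{One-Sided Fourier-Mukai Transforms}
\author{Claude}
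\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Maciocia proved that an invertible integral transform whose kernel is a sheaf
of positive rank can only join varieties of equal dimension with torsion
canonical bundles. We study transforms $D(X)\to D(Y)$ which can be inverted on
one side only, and only up to a direct summand. When $\dim X=\dim Y$ we show
that $K_Y-K_X$ is effective on a correspondence dominating both varieties, so
that $\kappa(X)\le\kappa(Y)$. A variety has torsion canonical bundle if and
only if it has such a transform to itself with a locally free kernel. For fully
faithful transforms in equal dimension, the canonical ring of $X$ embeds in that
of $Y$. If moreover $K_X$ or $-K_Y$ is big, then the varieties are birational and
$K_X\le K_Y$. The results hold in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

An object $P$ of the derived category of a product $X\times Y$ of smooth
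projective varieties defines an integral transform $\Phi:D(X)\to D(Y)$. To
invert it one needs a second kernel $Q$ satisfying two conditions: the
convolutions $Q\circ P$ and $P\circ Q$ must be the structure sheaves of the two
diagonals \cite[Theorem 1.1]{Mac}. Maciocia showed that if both hold and $P$ is
a sheaf of positive rank, then $\dim X=\dim Y$ and both canonical bundles are
torsion \cite[Theorem 3.4]{Mac}.

Later work removed the assumption on the kernel. Orlov \cite{Orl} showed that
any equivalence preserves the canonical and anticanonical rings. Kawamata
\cite[Theorem 2.3]{Kaw1} showed that $X$ and $Y$ are $K$-equivalent if $K_X$ or
$-K_X$ is big. The canonical fibration was treated by Toda \cite{Toda} and by
Lieblich and Olsson \cite{LO}. All of this rests on the isomorphism
$P\otimes\omega_X\cong P\otimes\omega_Y$, which is lost as soon as one of the
two conditions is dropped.

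Much less is known for fully faithful transforms, although Kawamata's DK
hypothesis \cite{Kaw2} relates them to the inequality $K_X\le K_Y$. Olander
\cite{Ola} proved that $\dim X\le\dim Y$. Bridgeland \cite{Br1} proved that
$\Phi$ is invertible if $\omega_Y$ is trivial. Kawatani and Okawa \cite{KO}
showed that one of the two parts of a semiorthogonal decomposition of $D(Y)$ is
supported in the base locus of $|K_Y|$. Their theorem has no analogue for
multiples of $K_Y$, as Enriques surfaces show.

In this paper we ask only that the diagonal of $X$ be a direct summand of
$Q\circ P$, and we call such a transform \emph{split}. The main result,
Theorem~\ref{t:main}, says that half of Maciocia's hypothesis gives half of his
conclusion. We have $\dim X\le\dim Y$, and if equality holds then $K_Y-K_X$ is
effective on a correspondence which dominates both varieties. If the kernel is
also torsion-free, then $-K_X$ and $K_Y$ have effective multiples. In this form
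the theorem has a converse (Theorem~\ref{t:converse}). In particular, $\omega_X$
is torsion \emph{if and only if} some vector bundle on $X\times X$ defines a
split transform (Corollary~\ref{c:iff}).

For fully faithful transforms in equal dimension we obtain embeddings of
canonical and anticanonical rings (Theorem~\ref{t:rings}). Section~\ref{s:app}
gives two applications. Theorem~\ref{t:birational} extends Kawamata's theorem
from equivalences to fully faithful functors. Theorem~\ref{t:inversion} shows
that such a functor is invertible if $K_Y$ is numerically trivial, or if $X$ is
of general type and $Y$ is minimal.

The missing isomorphism is replaced by a morphism
$\theta:P\otimes\omega_X\to P\otimes\omega_Y$, and the difficulty is that
$\theta$ might be nilpotent. We exclude this by taking the trace of $\theta$
against a product of Kodaira-Spencer classes. The trace is modelled on Mukai's
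symplectic form \cite{Muk2}, and its vanishing properties on Mumford's argument
about zero-cycles \cite{Mum}. Products of classes in $\Ext^1(\OO_x,\OO_x)$ are
also the starting point of \cite{Ola}.

\begin{notation}
The ground field $k$ is algebraically closed, of any characteristic. Throughout,
$X$ and $Y$ are smooth projective varieties of dimensions $n\ge1$ and $m$, and
$p,q$ are the projections of $X\times Y$ to $X$ and $Y$. We write $D(X)$ for the
bounded derived category of coherent sheaves. Tensor products, duals and
restrictions of complexes are derived, and we often omit pullbacks of line
bundles. We fix $P\in D(X\times Y)$ and put
$$\Phi=\R q_*(p^*(-)\otimes P),\qquad N=p^*\omega_X^{-1}\otimes q^*\omega_Y .$$
The restrictions of $P$ to $\{x\}\times Y$ and $X\times\{y\}$ are
$P_x=\Phi(\OO_x)$ and $P^y$. The diagonal of $X$ is $\Delta$, and
$R(X,L)=\bigoplus_{j\ge0}H^0(X,L^j)$.
\end{notation}

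\section{Transforms of Split Type}

\begin{dfn}
The transform $\Phi$ is \emph{of split type} if $\OO_\Delta$ is a direct summand
of $Q\circ P$ for some $Q\in D(Y\times X)$. It is \emph{of embedding type} if it
is fully faithful.
\end{dfn}

The first notion is the version for kernels of a separable functor \cite{NVV}.
The left and right adjoints $\Phi^L$ and $\Phi^R$ of $\Phi$ have kernels
$$Q_L=P^\vee\otimes\omega_Y[m],\qquad Q_R=P^\vee\otimes\omega_X[n].$$
The counits of the adjunctions are induced by morphisms of kernels \cite{AL}
\begin{equation}\label{e:counits}
Q_L\circ P\longrightarrow\OO_\Delta,\qquad
P\circ Q_R\longrightarrow\OO_{\Delta_Y}.
\end{equation}
The first is an isomorphism exactly when $\Phi$ is fully faithful. Hence
$$\text{invertible}\implies\text{embedding}\implies
Q\circ P\cong\OO_\Delta\text{ for some }Q\implies\text{split}.$$

Consider the following two objects of $D(X)$:
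$$\EE_0=\R p_{1*}\R\lhom(\OO_\Delta,\OO_\Delta),\qquad
\EE=\R p_*\R\lhom(P,P).$$
The cohomology sheaves of $\EE_0$ are $\Lambda^iT_X$, in degrees $0\le i\le n$.
The functor $\Phi_X=P\circ(-):D(X\times X)\to D(X\times Y)$ has adjoints
$Q_L\circ(-)$ and $Q_R\circ(-)$. For $B\in D(X)$ it takes
$p_1^*B\otimes\OO_\Delta$ to $p^*B\otimes P$. It therefore gives natural maps
$\Hom(B,\EE_0)\to\Hom(B,\EE)$, that is, a morphism
$$\iota:\EE_0\longrightarrow\EE .$$

For a line bundle $L$ on $X$, Grothendieck duality and the trace pairing on
$\R\lhom(P,P)$ give
\begin{equation}\label{e:dual}
\Hom(P,P\otimes L\otimes\omega_Y[m-n])\cong\Hom(\EE,L[-n])
\xrightarrow{\ \iota^*\ }\Hom(\EE_0,L[-n])=H^0(L\otimes\omega_X).
\end{equation}
Taking $L=\omega_X^{-1}$ we obtain a linear form
$$c:\Hom(P,P\otimes N[m-n])\longrightarrow k .$$

\begin{prop}\label{p:split}
The transform $\Phi$ is of split type if and only if $c\neq0$. If it is of
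embedding type then $\iota$ is an isomorphism, and hence so is $c$.
\end{prop}

\begin{proof}
If $\OO_\Delta$ is a summand of $Q\circ P$, then the identity functor of
$D(X\times X)$ is a summand of $Q\circ\Phi_X(-)$. So $Q\circ(-)$ induces a left
inverse to $\iota$, and $\iota^*$ is surjective. If $\Phi$ is fully faithful
then so is $\Phi_X$, and $\iota$ is an isomorphism.

Conversely, suppose that $c(\theta)\ne0$. Then the composite
$\EE_0\to\EE\to\omega_X^{-1}[-n]$ is an isomorphism on $\HH^n$. Hence
$$H^{2n}(X,\EE_0\otimes\omega_X^2)\longrightarrow
H^{2n}(X,\EE\otimes\omega_X^2)\longrightarrow H^n(X,\omega_X)$$
composes to an isomorphism, and the first arrow is injective. Put
$G=\OO_\Delta\otimes\omega_X^{-2}[-2n]$. The first arrow is
$$\Hom(G,\OO_\Delta)\longrightarrow\Hom(\Phi_XG,\Phi_X\OO_\Delta)
=\Hom(G,Q_R\circ P),$$
which is composition with the unit $u:\OO_\Delta\to Q_R\circ P$. The Serre
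functor of $X\times X$ takes $G$ to $\OO_\Delta$. By Serre duality,
$u^*:\Hom(Q_R\circ P,\OO_\Delta)\to\Hom(\OO_\Delta,\OO_\Delta)$ is surjective.
So $u$ has a left inverse.
\end{proof}

\section{Traces of Kodaira-Spencer Classes}

Let $K=k(X)$, and fix a basis $\partial_1,\dots,\partial_n$ of the
$k$-derivations of $K$. Let $V$ be a projective $k$-scheme. A coherent sheaf $F$
on $V_K$ may be viewed as an $\OO_V$-module with an action of $K$. Let $J_iF$ be
the $\OO_V$-module $F\oplus F$, with $a\in K$ acting by
$$a(u,v)=(au+\partial_i(a)v,\;av).$$
The functor $J_i$ is exact, and there is a functorial exact sequence
$0\to F\to J_iF\to F\to0$. Applied to complexes, this defines natural morphisms
$\xi_i:E\to E[1]$ on $D(V_K)$. We write
$$\xi_E=\xi_1\cdots\xi_n:E\longrightarrow E[n].$$

The construction changes only the action of $K$. So it commutes with pullbacks
and direct images along morphisms defined over $k$, and with tensor products by
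complexes of vector bundles defined over $k$. For derived direct images, use the
\v Cech complex of an affine cover defined over $k$. In particular, $\xi$
commutes with the base change $\Phi_K:D(X_K)\to D(Y_K)$ of $\Phi$.

\begin{dfn}
For $E\in D(Y_K)$ and $\varphi:E\to E\otimes\omega_Y[m-n]$, put
$$\tau(E,\varphi)=\tr(\varphi[n]\circ\xi_E)\in H^m(Y_K,\omega_Y)=K .$$
Fix a generator of $\omega_X$ at the generic point of $X$. A morphism
$\theta:P\to P\otimes N[m-n]$ then restricts to such a pair $(P_K,\theta_K)$ on
the generic fibre $Y_K$ of $p$. We put $\tau(P,\theta)=\tau(P_K,\theta_K)$.
\end{dfn}

\begin{lemma}\label{l:ctau}
We have $c(\theta)\ne0$ if and only if $\tau(P,\theta)\ne0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the $K$-point of $X_K$ given by the diagonal, so that
$P_K=\Phi_K(\OO_\delta)$. The algebra $\Ext^*(\OO_\delta,\OO_\delta)$ is the
exterior algebra on the tangent space at $\delta$, which is the space of
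$k$-derivations of $K$. For a local function $f$ on $X$, the element
$1\otimes f-f\otimes1$ of the ideal of $\delta$ acts on $J_i\OO_\delta$ by
$(u,v)\mapsto(\partial_i(f)v,0)$. Thus $\xi_i$ is the tangent vector
$\pm\partial_i$, and $\xi_{\OO_\delta}$ generates $\Ext^n(\OO_\delta,\OO_\delta)$.

Now take the generic stalk of $\HH^n$ of the composite
$\EE_0\to\EE\to\omega_X^{-1}[-n]$ which defines $c(\theta)$. It is
$$\Ext^n(\OO_\delta,\OO_\delta)\xrightarrow{\ \Phi_K\ }\Ext^n(P_K,P_K)
\xrightarrow{\ \tr(\theta_K\circ-)\ }K .$$
Up to sign, it takes the generator $\xi_{\OO_\delta}$ to $\tau(P,\theta)$.
\end{proof}

\begin{lemma}\label{l:add}
If $n>m$ then $\tau=0$. If $n=m$ then $\tau$ is additive on short exact
sequences of sheaves which are compatible with $\varphi$, and
$$\tau(E,\varphi)=\sum_i\pm\,\tau(\HH^iE,\HH^i\varphi).$$
\end{lemma}

\begin{proof}
We use the additivity of traces in the filtered derived category
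\cite[V.3.7]{Ill}. It says that if $E$ has a finite filtration with perfect
graded pieces, then the trace of a filtered morphism $E\to E\otimes M$ is the
sum of the traces of its graded pieces. Perfectness is automatic here, since
$Y_K$ is smooth.

The morphism $\xi_i$ is represented by the diagram
$E\leftarrow\operatorname{Cone}(E\to J_iE)\to E[1]$, whose terms are exact
functors of the complex $E$. So for every finite filtration of $E$ by
subcomplexes, $\xi_E$ lifts to a filtered morphism which induces $\xi$ on each
graded piece. This proves additivity on short exact sequences.

For the other two statements, give $E$ the filtration by its canonical
truncations $E_{\le i}$. Represent $\varphi$ by a quasi-isomorphism $E'\to E$
and a chain map $E'\to E\otimes\omega_Y[m-n]$. The former is a filtered
quasi-isomorphism. The latter sends $E'_{\le i}$ into
$E_{\le i+m-n}\otimes\omega_Y[m-n]$. So $\varphi$ lifts to a filtered morphism
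when $n\ge m$. Its graded pieces are zero if $n>m$, and are the maps
$\HH^i\varphi[-i]$ if $n=m$.
\end{proof}

In the next lemma it is essential that $W$ is defined over $k$.

\begin{lemma}\label{l:vanish}
Let $n=m$ and let $W\subsetneq Y$ be closed. If $F$ is a coherent sheaf on $Y_K$
supported in $W_K$, then $\tau(F,\varphi)=0$ for every
$\varphi:F\to F\otimes\omega_Y$.
\end{lemma}

\begin{proof}
We use noetherian induction on $W$. The map $\varphi$ preserves the subsheaf $IF$
for every ideal $I$. By Lemma~\ref{l:add} we may therefore assume that $W$ is
integral, of dimension $d<n$, and that $F$ is an $\OO_{W_K}$-module.

Extend $F$ to a coherent sheaf $\mathcal F$ on $X\times W$. By generic flatness
and the flattening theorem \cite[I.5.2.2]{RG}, there is a blow-up
$\rho:W'\to W$, which is an isomorphism over a dense open set $W^\circ$, with
the following property. The quotient $\mathcal F'$ of the ordinary pullback of
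$\mathcal F$ by the sections supported over $W\setminus W^\circ$ is flat over
$W'$. An $n$th syzygy sheaf of $\mathcal F'$ is flat over $W'$ and is locally
free on the fibres, since these are smooth of dimension $n$. It is therefore
locally free. Hence the restriction $F'$ of $\mathcal F'$ to $W'_K$ has stalks
of finite projective dimension. It inherits a map
$\varphi':F'\to F'\otimes\rho^*\omega_Y$.

By the Auslander-Buchsbaum formula, the projective dimension of $F'_w$ is at most
$\dim\OO_{W'_K,w}$. So the sheaf $\mathcal{E}xt^j(F',F')$ has support of
dimension at most $d-j$. The local-to-global spectral sequence gives
$\Ext^n_{W'_K}(F',F')=0$, and so $\xi_{F'}=0$. It follows that $\xi$ vanishes on
the object $\R\rho_*F'$ of $D(Y_K)$. By Lemma~\ref{l:add},
$$\sum_i\pm\,\tau(R^i\rho_*F',R^i\rho_*\varphi')=0 .$$
The terms with $i>0$ vanish by induction, since these sheaves are supported over
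$W\setminus W^\circ$. The same is true of the kernel and cokernel of the natural
map $F\to\rho_*F'$, which is compatible with $\varphi$ and $\varphi'$. Therefore
$\tau(F,\varphi)=\tau(\rho_*F',\rho_*\varphi')=0$.
\end{proof}

\section{Spectra and Canonical Bundles}

We need the spectral construction of \cite{BNR} for complexes. Let $V$ be a smooth
projective variety, $L$ a line bundle on $V$, and $\varphi:F\to F\otimes L$ a
morphism in $D(V)$. Let $\pi:T\to V$ be the total space of $L$, and $t$ the
tautological section of $\pi^*L$. The \emph{spectrum} $\Sigma\subset T$ of
$\varphi$ is the support, with its reduced structure, of
$$C=\operatorname{Cone}\bigl(t-\pi^*\varphi:\pi^*(F\otimes L^{-1})\to\pi^*F\bigr).$$

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item $\Sigma$ is finite over $V$, with image $\Supp F$. If $\Sigma$ lies in the
zero section over an open set, then the maps $\HH^i\varphi$ are nilpotent there.
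\item The points of $\Sigma$ over a closed point $v$ are the eigenvalues of
$\varphi$ on $H^*(F\otimes k(v))$. Hence the spectrum commutes with restriction
and is unchanged by transposition, and $\varphi$ is an isomorphism if and only if
$\Sigma$ misses the zero section.
\item If a connected component of $\Sigma$ misses the zero section, then
$(F,\varphi)$ has a non-zero direct summand $(F_1,\varphi_1)$ with $\varphi_1$ an
isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $V$, the map $t-\HH^i\varphi$ is injective on the polynomial module
$\HH^i(F)[t]$, with cokernel $\HH^i(F)$. So $\HH^i(C)$ is $\HH^i(F)$, with $t$
acting as $\HH^i\varphi$. This gives (1). A point lies in $\Supp C$ exactly when
the derived fibre of $C$ there is non-zero, which gives (2).

The same local computation shows that the morphism $e:F\to\pi_*C$ adjoint to
$\pi^*F\to C$ is an isomorphism. Since $\pi^*F\to C$ kills $t-\pi^*\varphi$, we
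have $t\circ e=(e\otimes L)\circ\varphi$. The complex $C$ is a direct sum of
pieces supported on the connected components of $\Sigma$, and (3) follows.
\end{proof}

\begin{thm}\label{t:main}
Let $\Phi:D(X)\to D(Y)$ be of split type. Then $\dim X\le\dim Y$. If the
dimensions are equal, the following hold.
\begin{enumerate}
\item There are a projective variety $Z$ and a finite morphism
$(a,b):Z\to X\times Y$ with image in $\Supp P$, such that $a$ and $b$ are both
surjective and $b^*\omega_Y\otimes a^*\omega_X^{-1}$ has a non-zero section
$\lambda$.
\item We have
$$\kappa(X)\le\kappa(Y)\qquad\text{and}\qquad\kappa(Y,-K_Y)\le\kappa(X,-K_X).$$
If $K_X$ is pseudo-effective then so is $K_Y$.
\item If $P$ is a torsion-free sheaf of rank $r$, then for some $1\le j\le r$,
$$H^0(X,\omega_X^{-j})\ne0\qquad\text{and}\qquad H^0(Y,\omega_Y^{j})\ne0 .$$
\end{enumerate}
More precisely, for any $\theta$ with $c(\theta)\ne0$ we may take $Z$ to be an
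irreducible component of the spectrum of $\theta$, and $\lambda=t|_Z$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:split} there is a $\theta$ with $c(\theta)\ne0$. Then
$\tau(P,\theta)\ne0$ by Lemma~\ref{l:ctau}, so $n\le m$ by Lemma~\ref{l:add}.
Assume that $n=m$, and let $\Sigma$ be the spectrum of $\theta:P\to P\otimes N$.

Suppose that every irreducible component of $\Sigma$ which dominates both $X$ and
$Y$ lies in the zero section. Let $W\subsetneq Y$ be the union of the images of
the components which do not dominate $Y$. Put $F=\HH^i(P_K)$. Components which do
not dominate $X$ have no points over $Y_K$, so $\theta$ is nilpotent on $F$ away
from $W_K$. Let $F_j$ be the kernel of $\theta^j:F\to F\otimes\omega_Y^j$. Then
$\theta$ is zero on each $F_j/F_{j-1}$, and $F/F_j$ is supported in $W_K$ for
large $j$. Lemmas~\ref{l:add} and~\ref{l:vanish} give $\tau(F,\HH^i\theta)=0$.
This holds for all $i$, so $\tau(P,\theta)=0$, a contradiction. This proves (1).

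For (2), pass to the normalisation of $Z$. The Iitaka dimension of a line bundle
is unchanged by pullback along a surjective morphism of normal projective
varieties, and does not decrease when an effective divisor is added. This gives
both inequalities. If $K_X$ is pseudo-effective then so is $b^*K_Y$. Cutting by
$\dim Z-n$ ample divisors and pushing forward, we find that a positive multiple
of $K_Y$ is pseudo-effective.

In (3), if $\theta$ were nilpotent at the generic point of $X\times Y$, then we
would have $\theta^r=0$, because $P$ is torsion-free. The spectrum would then lie
in the zero section, contrary to (1). So for some $1\le j\le r$, the $j$th
coefficient of the characteristic polynomial of $\theta$ is non-zero. It is a
section of $N^j$ over the locus where $P$ is locally free. The complement of this
locus has codimension at least two, so the section extends to a non-zero element
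of $H^0(N^j)=H^0(\omega_X^{-j})\otimes H^0(\omega_Y^j)$.
\end{proof}

Since the trace detects split transforms, it can also be used to construct them.

\begin{thm}\label{t:converse}
Suppose that $\dim X=\dim Y$ and that $-K_X$ and $K_Y$ are semiample. If there is
a transform of split type $D(X)\to D(Y)$, then there is one whose kernel is a
vector bundle.
\end{thm}

\begin{proof}
By Proposition~\ref{p:split} and Lemmas~\ref{l:ctau} and~\ref{l:add}, some
cohomology sheaf $F$ of the given kernel has a map $\varphi:F\to F\otimes N$ with
$\tau(F,\varphi)\ne0$.

As $N$ is semiample, the ring $R(X\times Y,N)$ is noetherian and
$\bigoplus_{j\ge0}\Hom(F,F\otimes N^j)$ is a finite module over it. The submodule
generated by the powers of $\varphi$ is then finitely generated. So there is a
relation
$$\varphi^d+s_1\varphi^{d-1}+\dots+s_d=0,\qquad s_j\in H^0(N^j).$$
The equation $t^d+s_1t^{d-1}+\dots+s_d=0$ defines a subscheme of the total space
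of $N$ which is finite and flat over $X\times Y$. Let $\mathcal A$ be the direct
image of its structure sheaf. This is a locally free sheaf of algebras, and $F$
is an $\mathcal A$-module with $t$ acting as $\varphi$.

Every coherent $\mathcal A$-module is a quotient of $\mathcal A\otimes E$ for
some vector bundle $E$. Since $X\times Y$ is smooth of dimension $2n$, we obtain
an exact sequence of $\mathcal A$-modules
$$0\longrightarrow F_{2n}\longrightarrow\cdots\longrightarrow F_0
\longrightarrow F\longrightarrow0$$
in which every $F_i$ is locally free on $X\times Y$. By Lemma~\ref{l:add}, we have
$\tau(F_i,t)\ne0$ for some $i$. By Lemma~\ref{l:ctau} and
Proposition~\ref{p:split}, the transform with kernel $F_i$ is of split type.
\end{proof}

\begin{cor}\label{c:iff}
Suppose that there are transforms of split type from $D(X)$ to $D(Y)$ and from
$D(Y)$ to $D(X)$. This holds, for instance, if $X=Y$ or if $X$ and $Y$ are
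derived equivalent. Then $\dim X=\dim Y$, and the following are equivalent.
\begin{enumerate}
\item $\omega_X$ and $\omega_Y$ are torsion.
\item Both transforms can be chosen with locally free kernels.
\item Both transforms can be chosen with torsion-free kernels.
\end{enumerate}
\end{cor}

\begin{proof}
The dimensions agree by Theorem~\ref{t:main}. Theorem~\ref{t:converse} shows that
(1) implies (2), and (2) clearly implies (3). If (3) holds, then by
Theorem~\ref{t:main}(3) each canonical bundle has a positive power and a negative
power with non-zero sections. So each is torsion.
\end{proof}

\begin{remark}
An equivalence is of split type, and so is the transform in the opposite
direction with the same kernel. For torsion-free $P$, the corollary therefore
contains the necessary conditions of \cite[Theorem 3.4]{Mac}. Other kernels of
positive rank are covered by Theorem~\ref{t:rings}(3).

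In characteristic zero, $K_X$ is pseudo-effective exactly when $X$ is not uniruled
\cite{BDPP}. So in Theorem~\ref{t:main}(2), if $Y$ is uniruled then so is $X$.
\end{remark}

\section{Transforms of Embedding Type}\label{s:emb}

In this section $\Phi$ is fully faithful and $n=m$. There is then a natural choice
of $\theta$. The two morphisms \eqref{e:counits} give
$$\nu:Q_R\cong Q_L\circ P\circ Q_R\longrightarrow Q_L=Q_R\otimes N .$$
For $G\in D(Y)$ let $\nu_G:\Phi^RG\to\Phi^LG$ be the induced map. By the triangle
identity and the naturality of the unit, $\Phi(\nu_G)$ is the composite
\begin{equation}\label{e:factor}
\Phi\Phi^RG\longrightarrow G\longrightarrow\Phi\Phi^LG
\end{equation}
of the counit and the unit. So $\nu_G$ is an isomorphism when $G$ is in the image
of $\Phi$, and in particular $\nu\ne0$.

Let $\theta:P\to P\otimes N$ be the transpose of $\nu$. Then $c(\theta)\ne0$ by
Proposition~\ref{p:split}. We write $\Sigma$ for the spectrum of $\theta$, and
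$\Sigma_x$ and $\Sigma^y$ for its fibres over $x\in X$ and $y\in Y$. Thus
$\Sigma^y$ is the spectrum of $\nu_{\OO_y}$. We fix $Z\subset\Sigma$ and $\lambda$
as in Theorem~\ref{t:main}.

Let $U\subset Y$ be the set of closed points $y$ for which $\OO_y$ is in the
essential image of $\Phi$. Its complement is the projection to $Y$ of the support
of the cone on $P\circ Q_R\to\OO_{\Delta_Y}$. So $U$ is open, its formation
commutes with extension of $k$, and $U=Y$ if and only if $\Phi$ is an equivalence.

\begin{lemma}\label{l:U}
If a connected component of $\Sigma^y$ misses the zero section, then $y\in U$.
Conversely, if $y\in U$ then all of $\Sigma^y$ misses the zero section, and
$\Ext^i(P^y,P^y)\cong\Ext^i(\OO_y,\OO_y)$ for all $i$.
\end{lemma}

\begin{proof}
Under the first hypothesis, Lemma~\ref{l:spec}(3) shows that $\nu_{\OO_y}$ maps a
non-zero summand $A$ of $\Phi^R\OO_y$ isomorphically onto a summand of
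$\Phi^L\OO_y$. After applying $\Phi$, this isomorphism factors through $\OO_y$ by
\eqref{e:factor}. So $\Phi A$ is a non-zero summand of the indecomposable object
$\OO_y$, and hence $\Phi A\cong\OO_y$.

If $y\in U$ then $\nu_{\OO_y}$ is an isomorphism and $\Phi\Phi^R\OO_y\cong\OO_y$.
The rest follows, since $\Phi^R\OO_y=(P^y)^\vee\otimes\omega_X[n]$.
\end{proof}

Fix an ample divisor $H$ on $X$. The non-nef locus $\B(D)$ of a
$\mathbb Q$-divisor $D$ is the union of the stable base loci of $D+\epsilon H$
over all rational $\epsilon>0$. If $D$ is pseudo-effective, it is a countable
union of proper closed subsets. If $D$ is nef, it is empty.

We use the following theorem, due to Nakayama in characteristic zero (see
\cite[Proposition 2.8]{ELMNP}) and to Musta\c t\u a \cite{Mus} in positive
characteristic. If $D$ is big and $x\in\B(D)$, then there is a $\mu>0$ such that
every effective $\mathbb Q$-divisor $\mathbb Q$-linearly equivalent to $D$ has
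multiplicity at least $\mu$ at $x$.

\begin{lemma}\label{l:psef}
Suppose that $K_X$ is pseudo-effective. If $\theta$ has a non-zero eigenvalue at a
closed point $(x,y)$ with $x\notin\B(K_X)$, then $y\in U$.
\end{lemma}

\begin{proof}
We first consider an integral curve $\Gamma\subset X$ which is not contained in
$\B(K_X)$. For every rational $\epsilon>0$ there is an effective
$D_\epsilon\sim_{\mathbb Q}K_X+\epsilon H$ not containing $\Gamma$, and so
$K_X\cdot\Gamma\ge0$. We claim that the inequality is strict if $\Gamma$ contains
a point $x'$ of $\B(K_X)$. Indeed, $x'\in\B(K_X+\epsilon_0H)$ for some
$\epsilon_0>0$. For $\epsilon<\epsilon_0$, add to $D_\epsilon$ an effective
$\mathbb Q$-divisor equivalent to $(\epsilon_0-\epsilon)H$ which avoids $x'$. The
theorem just quoted gives $\operatorname{mult}_{x'}D_\epsilon\ge\mu$, with
$\mu>0$ independent of $\epsilon$. Hence $K_X\cdot\Gamma\ge\mu$.

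Call a closed point of $\Sigma^y$ \emph{good} if it is off the zero section and
its image in $X$ is outside $\B(K_X)$. Let $\Gamma'\subset\Sigma^y$ be an integral
curve through a good point. Its image $\Gamma\subset X$ is a curve. Since $t$ is a
non-zero section of the pullback of $\omega_X^{-1}$ to $\Gamma'$, we have
$K_X\cdot\Gamma\le0$. By the previous paragraph, $K_X\cdot\Gamma=0$ and $\Gamma$
misses $\B(K_X)$. The section $t$ then has no zero on $\Gamma'$, so every point of
$\Gamma'$ is good.

Any two closed points of a connected projective scheme are joined by a chain of
integral curves. By hypothesis $\Sigma^y$ has a good point, so the connected
component containing that point misses the zero section. Now apply
Lemma~\ref{l:U}.
\end{proof}

\begin{thm}\label{t:rings}
Let $\Phi:D(X)\to D(Y)$ be fully faithful, with $\dim X=\dim Y$.
\begin{enumerate}
\item If $K_X$ is pseudo-effective then $U\ne\emptyset$. In that case every object
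orthogonal to the image of $\Phi$ is supported in the proper closed subset
$Y\setminus U$.
\item There are injective homomorphisms of graded algebras
$$R(X,\omega_X)\hookrightarrow R(Y,\omega_Y),\qquad
R(Y,\omega_Y^{-1})\hookrightarrow R(X,\omega_X^{-1}),$$
and the first is bijective in degree one.
\item Suppose that $K_X$ is pseudo-effective or that $\Phi$ is an equivalence. If
some cohomology sheaf of $P$ has rank $r>0$, then $\omega_X^r\cong\OO_X$ and
$H^0(Y,\omega_Y^r)\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may extend $k$ and assume that it is uncountable. Since $a$ is surjective,
there is a closed point $z\in Z$ with $\lambda(z)\ne0$ and $a(z)\notin\B(K_X)$.
Then $b(z)\in U$ by Lemma~\ref{l:psef}. An object orthogonal to $\OO_y$ does not
have $y$ in its support, which gives the second statement.

(2) Let $\sigma\in H^0(\omega_Y^{-j})$. Then $\sigma\theta^j$ lies in
$\Hom(P,P\otimes\omega_X^{-j})$, and this space is $H^0(\omega_X^{-j})$ because
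$\iota$ is an isomorphism. So $\sigma\theta^j=\sigma'\cdot\mathrm{id}$ for a unique
$\sigma'\in H^0(\omega_X^{-j})$. The map $\sigma\mapsto\sigma'$ is a homomorphism of
algebras. Taking eigenvalues gives
\begin{equation}\label{e:anti}
t^j\sigma=\sigma'\quad\text{on }\Sigma .
\end{equation}
Since $\lambda\ne0$ and $b$ is surjective, $\sigma\ne0$ implies $\sigma'\ne0$.

Next let $s\in H^0(\omega_X^j)$ be non-zero, with $j>0$. Then $K_X$ is
pseudo-effective, so $U\ne\emptyset$. By Lemma~\ref{l:U}, the cone on
$\OO_Y\to\R q_*\R\lhom(P,P)$ has derived fibres in degrees $\ge1$ at all points of
$U$. Hence
$$\Hom_{X\times U}(P,P\otimes\omega_Y^j)=H^0(U,\omega_Y^j).$$
So $s\theta^j=s'\cdot\mathrm{id}$ on $X\times U$, for a unique section $s'$ of
$\omega_Y^j$ on $U$. Taking eigenvalues gives $\lambda^ja^*s=b^*s'$ on $b^{-1}(U)$.
Since $a$ is surjective, $s'\ne0$.

The rational section $s'$ has no poles. For otherwise $1/s'$ would be regular and
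zero at a general point of a polar divisor. That point is in the image of $b$,
and $b^*s'$ extends to a regular section on all of $Z$, a contradiction. Thus
$s\mapsto s'$ is an injective homomorphism $R(X,\omega_X)\to R(Y,\omega_Y)$.

Finally, \eqref{e:dual} with $L=\OO_X$ shows that
$\Hom(P,P\otimes\omega_Y)=H^0(\omega_X)\cdot\theta$. So every non-zero
$s'\in H^0(\omega_Y)$ satisfies $s'\cdot\mathrm{id}=s\theta$ for some $s$. Since
$b^*s'=\lambda a^*s$, we have $s\ne0$, and $s$ maps to $s'$.

(3) In both cases $U\ne\emptyset$, and $\theta$ is an isomorphism on $X\times U$ by
Lemma~\ref{l:U}. If $\HH^i(P)$ has rank $r$, the determinant of $\HH^i\theta$
trivialises $N^r$ on $X\times U$. Restricting to $X\times\{y\}$ gives
$\omega_X^r\cong\OO_X$. Part (2) then gives a non-zero section of $\omega_Y^r$.
\end{proof}

\section{Examples}

These examples, all over $\mathbb C$, show the limits of the theorems above.

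\begin{example}
If $f:Y\to X$ is finite and surjective, then $\OO_X$ is a summand of $f_*\OO_Y$, so
$f^*$ is of split type. Taking $X=\PP^n$, or taking products of covers of curves,
we see that every pair of values $\kappa(X)\le\kappa(Y)$ occurs in
Theorem~\ref{t:main}. By Theorem~\ref{t:converse}, every $n$-fold $Y$ with $K_Y$
semiample receives a split transform from $\PP^n$ whose kernel is a vector bundle.
So neither first Chern class need vanish in Theorem~\ref{t:main}(3).
\end{example}

\begin{example}
The sheaf $\OO_\Delta\oplus\OO_{X\times X}$ has rank one and defines a split
transform for every $X$. So the kernel must be assumed torsion-free in
Theorem~\ref{t:main}(3). Pullback to $X\times\PP^1$ is fully faithful, so the
dimensions must be assumed equal in Theorem~\ref{t:main}(2).

If $f:X\to Y$ is \'etale, then $\Delta$ is a connected component of $X\times_YX$,
and $f_*$ is of split type. The plurigenera of $X$ may then exceed those of $Y$.
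So Theorem~\ref{t:rings}(2) does not extend to split transforms.
\end{example}

\begin{example}
Let $X$ be an abelian variety of dimension at least two, and $Y$ the blow-up of its
dual at a point. The Mukai transform \cite{Muk1} followed by pullback to $Y$ is
fully faithful, and its kernel is a line bundle. Here $\omega_Y$ has a section but
is not torsion. The embedding of anticanonical rings is not surjective.
\end{example}

\begin{example}
Let $X=\PP^2$, and let $Y$ be its blow-up at the base points of a general pencil of
cubics. There is an autoequivalence $\Psi$ of $D(Y)$ which takes points to rank one
sheaves on the fibres of the elliptic fibration \cite{Br2}. Let $\Phi$ be pullback
followed by $\Psi$. An exceptional curve $E$ is a section of the fibration, so
$\Psi(\OO_E(-1))$ has rank one. This object is orthogonal to the image of $\Phi$,
and so $U=\emptyset$. Thus the hypothesis on $K_X$ is needed in
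Theorem~\ref{t:rings}(1).
\end{example}

\section{Two Applications}\label{s:app}

We keep the notation of section~\ref{s:emb}. Suppose that $X$ and $Y$ are
birational, and choose $K_X$ and $K_Y$ to be the divisors of the same rational
$n$-form. We write $K_X\le K_Y$ if this inequality holds after pullback to the
normalisation of the graph. For equivalences, the following is Kawamata's theorem
\cite[Theorem 2.3]{Kaw1}, and the last part of the proof follows his argument.

\begin{thm}\label{t:birational}
Let $\Phi:D(X)\to D(Y)$ be fully faithful, with $\dim X=\dim Y$. If $K_X$ or $-K_Y$
is big, then $X$ and $Y$ are birational and $K_X\le K_Y$.
\end{thm}

\begin{proof}
We first find closed points $x$ and $y$ such that $\Phi(\OO_x)$ is a shift of
$\OO_y$. We use two standard facts. By Kodaira's lemma, the curves on which a big
divisor has degree zero lie in a proper closed subset. Also, an object with
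zero-dimensional support, endomorphism algebra $k$ and no negative self-extensions
is a shifted skyscraper \cite[Lemma 4.5]{Huy}.

Suppose that $K_X$ is big. Take a general $z\in Z$ and put $x=a(z)$, $y=b(z)$. Then
$x$ lies on no $K_X$-trivial curve, and $y\in U$ by Theorem~\ref{t:rings}(1). The
object $A=\Phi^R\OO_y$ satisfies $\Phi A\cong\OO_y$. Its support is the image of
$\Sigma^y$ and contains $x$. By Lemma~\ref{l:U} the pullback of $\omega_X$ to
$\Sigma^y$ is trivial, so every curve in $\Supp A$ is $K_X$-trivial. Hence $x$ is
isolated in $\Supp A$. As $A$ is indecomposable, $\Supp A=\{x\}$, and $A$ is a shift
of $\OO_x$.

Suppose instead that $-K_Y$ is big, and choose a non-zero
$\sigma\in H^0(\omega_Y^{-j})$ with $j>0$. For a general $z\in Z$, the point
$y=b(z)$ lies on no $K_Y$-trivial curve, and $\sigma'$ does not vanish at $x=a(z)$.
By \eqref{e:anti}, $\Sigma_x$ misses the zero section. The same argument now shows
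that $P_x$ is a shift of $\OO_y$.

After a shift we may assume that $P_x\cong\OO_y$. Over some neighbourhood $V$ of
$x$, the support of $P$ is then finite and $\R p_*P$ is a line bundle. So
$P|_{V\times Y}$ is a line bundle on the graph of a morphism $f:V\to Y$. Since
$\Phi$ preserves $\Hom$ and $\Ext^1$ between skyscrapers, $f$ is injective on points
and on tangent vectors. It is therefore an open immersion. Over $V$, the spectrum
$\Sigma$ maps isomorphically to the graph of $f$. As $Z$ dominates $X$, both $a$ and
$b$ are birational.

Replace $Z$ by its normalisation and write
$$K_Z=a^*K_X+E_a=b^*K_Y+E_b .$$
Since $X$ and $Y$ are smooth, $E_a$ and $E_b$ are effective, and they are exceptional
for $a$ and $b$ respectively. The effective divisor
$\operatorname{div}(\lambda)+E_b$ is linearly equivalent to $E_a$. But $h^0(E_a)=1$,
so the two are equal. Therefore
\begin{equation}\label{e:ineq}
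b^*K_Y-a^*K_X=E_a-E_b=\operatorname{div}(\lambda)\ge0 ,
\end{equation}
as required.
\end{proof}

The second application is an inversion theorem: in two cases, full faithfulness
already implies both conditions of \cite[Theorem 1.1]{Mac}. When $\omega_Y$ is
trivial this is Bridgeland's theorem \cite{Br1}, and the reason is that $D(Y)$ has
no semiorthogonal decomposition. Under either hypothesis below, $D(Y)$ may have such
decompositions. For example, $\OO_Y$ is exceptional on every surface with
$h^1(\OO_Y)=h^2(\OO_Y)=0$.

\begin{thm}\label{t:inversion}
Let $\Phi:D(X)\to D(Y)$ be fully faithful, with $\dim X\ge\dim Y$. Then $\Phi$ is an
equivalence in each of the following cases:
\begin{enumerate}
\item $K_Y$ is numerically trivial;
\item $K_X$ is big and $K_Y$ is nef.
\end{enumerate}
\end{thm}

\begin{proof}
The dimensions are equal by Theorem~\ref{t:main}. It is enough to show that $K_X$ is
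nef and that $\lambda$ has no zero on $Z$. For then $\B(K_X)$ is empty, and since $b$
is surjective, Lemma~\ref{l:psef} gives $U=Y$.

In case (1), Serre duality and Riemann-Roch give $\chi(E,F)=(-1)^n\chi(F,E)$ on
$D(Y)$. As $\Phi$ is fully faithful, the same identity holds on $D(X)$. For an
integral curve $\Gamma\subset X$ we obtain
$$\chi(\OO_\Gamma)=(-1)^n\chi(\OO_\Gamma,\OO_X)=\chi(\OO_\Gamma\otimes\omega_X).$$
So $K_X$ is numerically trivial. Then $\lambda$ is a non-zero section of a
numerically trivial line bundle on a projective variety, and it has no zero.

In case (2) we use \eqref{e:ineq} on the normalisation of $Z$. The effective divisor
$\operatorname{div}(\lambda)$ is at most $E_a$, so it is $a$-exceptional. It is also
$a$-nef, because $K_Y$ is nef. By the negativity lemma \cite[Lemma 3.39]{KM}, such a
divisor is zero. So $\lambda$ has no zero and $a^*K_X=b^*K_Y$. In particular, $K_X$
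is nef.
\end{proof}

\section{Discussion}

For split transforms, the inequality between Kodaira dimensions is best possible,
and Corollary~\ref{c:iff} characterises torsion canonical bundles exactly. For the
more restrictive types, two questions are not settled here.

\begin{problem}
Let $D(X)\to D(Y)$ be fully faithful, with $\dim X=\dim Y$. Is the embedding
$R(X,\omega_X)\hookrightarrow R(Y,\omega_Y)$ always an isomorphism?
\end{problem}

We have shown that it is bijective in degree one. By section~\ref{s:app} it is an
isomorphism if $K_X$ is big, if $-K_Y$ is big, or if $K_Y$ is numerically trivial. A
general proof would have to distinguish varieties from orbifolds. Indeed, pullback
from $\PP^1$ to the orbifold line with five points of order two is fully faithful,
and the canonical bundle of this orbifold has positive degree.

\begin{problem}
Does every smooth projective variety with torsion canonical bundle admit an
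\emph{invertible} transform whose kernel is a vector bundle?
\end{problem}

Corollary~\ref{c:iff} provides a vector bundle $P$ on $X\times X$, and the proof of
Proposition~\ref{p:split} shows that $\OO_\Delta$ is a direct summand of
$Q_R\circ P$. Our method does not control the complementary summand.

\begin{thebibliography}{99}

\bibitem{AL} {\sc R.~Anno and T.~Logvinenko}, On adjunctions for Fourier-Mukai
transforms, {\it Adv. Math.}, {\bf 231} (2012).

\bibitem{BNR} {\sc A.~Beauville, M.~S.~Narasimhan and S.~Ramanan}, Spectral curves
and the generalised theta divisor, {\it J. reine angew. Math.}, {\bf 398} (1989).

\bibitem{BDPP} {\sc S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell}, The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension, {\it J. Algebraic Geom.}, {\bf 22} (2013).

\bibitem{Br1} {\sc T.~Bridgeland}, Equivalences of triangulated categories and
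Fourier-Mukai transforms, {\it Bull. London Math. Soc.}, {\bf 31} (1999).

\bibitem{Br2} {\sc T.~Bridgeland}, Fourier-Mukai transforms for elliptic surfaces,
{\it J. reine angew. Math.}, {\bf 498} (1998).

\bibitem{ELMNP} {\sc L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye and
M.~Popa}, Asymptotic invariants of base loci, {\it Ann. Inst. Fourier}, {\bf 56}
(2006).

\bibitem{Huy} {\sc D.~Huybrechts}, {\it Fourier-Mukai transforms in algebraic
geometry}, Oxford University Press, 2006.

\bibitem{Ill} {\sc L.~Illusie}, {\it Complexe cotangent et d\'eformations I},
Lecture Notes in Math. 239, Springer, 1971.

\bibitem{Kaw1} {\sc Y.~Kawamata}, $D$-equivalence and $K$-equivalence,
{\it J. Differential Geom.}, {\bf 61} (2002).

\bibitem{Kaw2} {\sc Y.~Kawamata}, Birational geometry and derived categories,
{\it Surveys in Differential Geometry}, {\bf 22} (2018).

\bibitem{KO} {\sc K.~Kawatani and S.~Okawa}, {\it Nonexistence of semiorthogonal
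decompositions and sections of the canonical bundle}, arXiv:1508.00564.

\bibitem{KM} {\sc J.~Koll\'ar and S.~Mori}, {\it Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{LO} {\sc M.~Lieblich and M.~Olsson}, {\it Derived equivalences over base
schemes and support of complexes}, arXiv:2208.14378.

\bibitem{Mac} {\sc A.~Maciocia}, {\it Generalized Fourier-Mukai transforms},
arXiv:alg-geom/9705001.

\bibitem{Muk1} {\sc S.~Mukai}, Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves, {\it Nagoya Math. J.}, {\bf 81} (1981).

\bibitem{Muk2} {\sc S.~Mukai}, Symplectic structure of the moduli space of sheaves
on an abelian or K3 surface, {\it Invent. Math.}, {\bf 77} (1984).

\bibitem{Mum} {\sc D.~Mumford}, Rational equivalence of $0$-cycles on surfaces,
{\it J. Math. Kyoto Univ.}, {\bf 9} (1969).

\bibitem{Mus} {\sc M.~Musta\c t\u a}, The non-nef locus in positive characteristic,
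in {\it A celebration of algebraic geometry}, Clay Math. Proc. 18 (2013).

\bibitem{NVV} {\sc C.~N\u ast\u asescu, M.~Van den Bergh and F.~Van Oystaeyen},
Separable functors applied to graded rings, {\it J. Algebra}, {\bf 123} (1989).

\bibitem{Ola} {\sc N.~Olander}, {\it Fully faithful functors and dimension},
Preprint, 2021.

\bibitem{Orl} {\sc D.~Orlov}, Derived categories of coherent sheaves and
equivalences between them, {\it Russian Math. Surveys}, {\bf 58} (2003).

\bibitem{RG} {\sc M.~Raynaud and L.~Gruson}, Crit\`eres de platitude et de
projectivit\'e, {\it Invent. Math.}, {\bf 13} (1971).

\bibitem{Toda} {\sc Y.~Toda}, Fourier-Mukai transforms and canonical divisors,
{\it Compositio Math.}, {\bf 142} (2006).

\end{thebibliography}
\end{document}
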